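# Nearest Common Ancestors with Linking by Ordinary Path Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabow proved that $m$ link and nearest-common-ancestor operations on an $n$-node forest can be processed on-line in time $O(m\alpha(m,n)+n)$ and space $O(m+n)$. We give a short proof in which the only superlinear cost is that of $O(m)$ finds in the textbook union-find structure. Our algorithm never refers to Ackermann's function, needs neither $m$ nor $n$ in advance, and uses $O(n)$ space.

## 1. Introduction

We maintain a rooted forest under three operations.

- $\mathrm{make}(x)$ creates a one-node tree.
- $\mathrm{link}(x,y)$ makes $y$ a child of $x$, where $y$ is the root of a tree not containing $x$.
- $\mathrm{nca}(x,y)$ returns the nearest common ancestor of $x$ and $y$, or reports that they lie in different trees.

Every node is its own ancestor. The model is a RAM with words of $w\ge\log_2 n$ bits and the usual arithmetic, shift and Boolean operations. We may assume $w\ge16$. The highest and lowest set bits of a word can be located in constant time [FW]. When $w=O(\log n)$, a lookup table also does this, as in [G].

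Write $f^{(j)}$ for the $j$-fold iterate of $f$, and put

$$A_0(j)=2j,\qquad A_{i+1}(j)=A_i^{(j)}(1),\qquad \alpha(m,n)=\min\{i\ge1: A_i(4\lceil m/n\rceil)\ge n\}.$$

This is exactly the function $\alpha$ of [G].

**Theorem.** *A deterministic on-line algorithm processes any sequence of $n$ make operations and $m$ link and nca operations in $O(m\alpha(m,n)+n)$ time and $O(n)$ space. It does not need to know $m$ or $n$ in advance.*

### Previous work

Harel and Tarjan [HT] obtained constant query time for static trees, and total time $O(m\alpha(m,n)+n)$ when every link joins two roots. For general links, dynamic trees [ST] take $O(\log n)$ time per operation.

The time bound of the theorem is due to Gabow [G, Theorem 5.3 and Corollary 5.4], with space $O(m+n)$. His proof has four parts:

1. A "fat preorder" numbering of a dynamically maintained heavy-path tree.
2. A linear-time structure, built on that numbering, for trees that grow one node at a time.
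3. A recursive family of structures, one for each row of Ackermann's function.
4. A restarting scheme that changes the row when $m$ and $n$ are unknown.

Later, Cole and Hariharan [CH] achieved worst-case constant time for single-node updates. Alstrup and Thorup [AT] handled links on a pointer machine in time $O(n+m\log\log n)$. Alstrup and Holm [AH] obtained inverse-Ackermann bounds for level ancestors and path minima under edge insertions. I know of no earlier simplification of Gabow's proof.

### What is new

We reduce the problem to plain union-find. In a small tree, bit operations give the *position* of the answer in a list of the tree's nodes. The difficulty is to turn that position into a *node*, since we cannot afford to copy an array of nodes at every link.

Our solution is to keep the shape of the path-compressed union-find tree in one word. With it we walk **down** that tree to the wanted node, and then perform a find on that node. The walk and the find traverse the same path, so the standard analysis pays for both.

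This replaces parts 3 and 4 above. A balanced search tree replaces part 1. Part 2 is no longer a prerequisite, and its bound follows as a corollary. Our time bound is amortized, as in Gabow's theorem, and we do not optimize constants.

Several ingredients are borrowed. Characteristic ancestors, ancestor bit masks, moving the smaller tree into the larger, and contracting small subtrees all appear in [G]; for the last, see also [GT]. Offsets on union-find pointers are classical [T79]. So are the view of nca as a range query [BV, BF] and balancing by partial rebuilding [O, GR].

### Union-find

Each set is a tree of pointers $\mathrm{up}(v)$, whose root we call the *leader*. A union points the leader of the smaller set at the leader of the larger. A find follows pointers to the leader and then redirects them all to the leader.

**Fact** (Tarjan [T75]; Tarjan and van Leeuwen [TvL]). *On at most $n$ elements, any number of unions intermixed with $O(m)$ finds take time $O(m\alpha(m,n)+n)$.*

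The appendix includes a short proof for completeness.

## 2. Forks

For $x,y$ in the same tree, define

$$\mathrm{fork}(x,y)=(a,x',y').$$

Here $a=\mathrm{nca}(x,y)$, and $x'$ is the child of $a$ that is an ancestor of $x$, or $\bot$ if $x=a$. The entry $y'$ is defined likewise. These are essentially Gabow's characteristic ancestors.

The fork depends only on the path between $x$ and $y$. So it is unaffected by later links, and it is the same in every connected subtree containing $x$ and $y$. Exchanging $x$ and $y$ exchanges the last two entries.

A *preorder* of a tree lists its nodes so that the descendants of each node $v$ form an interval starting at $v$.

**Lemma 1.** *For nodes of one tree the following hold.*

**(a)** *If $c$ is an ancestor of $x$ but not of $y$, then $\mathrm{fork}(x,y)$ equals $\mathrm{fork}(\mathrm{parent}(c),y)$, except that a second entry $\bot$ is replaced by $c$.*

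**(b)** *If $u$ has exactly one neighbour $v$, and $y\ne u$, then $\mathrm{fork}(u,y)$ is obtained from $\mathrm{fork}(v,y)$ in constant time.*

**(c)** *Let $z$ lie between $x$ and $y$, inclusive, in a preorder. Let $\mathrm{fork}(x,z)=(a,x',z')$ and $\mathrm{fork}(z,y)=(c,z'',y')$, so that $a$ and $c$ are both ancestors of $z$. Then*

$$\mathrm{fork}(x,y)=\begin{cases}(a,x',z')&\text{if $a$ is above $c$,}\\ (c,z'',y')&\text{if $c$ is above $a$,}\\ (a,x',y')&\text{if $a=c$.}\end{cases}$$

*Proof.* (a) The path from $x$ to $y$ climbs through $c$ to $\mathrm{parent}(c)$, and then follows the path from there to $y$.

(b) If $v$ is the parent of $u$, then $u$ is a leaf and (a) applies with $c=x=u$. Otherwise $u$ is the root and the fork is $(u,\bot,v)$.

(c) If $a$ is above $c$, then $c$ descends from $z'$. Hence $y$ descends from $z'$ while $x$ does not, which gives the first case. The second is symmetric. If $a=c$, then $a$ is a common ancestor of $x$ and $y$. The descendants of $\mathrm{nca}(x,y)$ form an interval, so they include $z$. Thus $\mathrm{nca}(x,y)$ is an ancestor of $\mathrm{nca}(x,z)=a$, and therefore equals $a$. ∎

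Sections 3–5 implement make, link and fork. Fork is only ever asked of two nodes in the same tree.

## 3. Small trees

Let $b=\lfloor\sqrt w\rfloor\ge4$. A *packed array* is a word $W=\sum_{i<b}W[i]\,2^{bi}$ holding $b$ entries of $b$ bits each. An entry can be read or written in constant time.

**Lemma 2.** *Suppose no tree ever has more than $b$ nodes. Then make, link and fork can be implemented in linear space on top of a union-find structure whose sets are the trees. Each link or fork performs at most five finds. The total time is within a constant factor of the union-find time.*

*Proof.* Think of each tree as a list of its nodes, where $\mathrm{link}(x,y)$ appends the list of $y$ to the list of $x$. Ancestors then always precede descendants. Let $\mathrm{pos}(v)\in\{0,\dots,b-1\}$ be the position of $v$ in its list. The difference between two positions in the same list never changes.

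The lists themselves are not stored. We store the following.

- Each non-leader $v$ stores $\delta(v)=(\mathrm{pos}(v)-\mathrm{pos}(\mathrm{up}(v)))\bmod b$. Each leader $r$ stores $\delta(r)=\mathrm{pos}(r)$.
- Each node $u$ stores a dictionary $\mathrm{down}_u$, with $\mathrm{down}_u[\delta(v)]=v$ whenever $\mathrm{up}(v)=u$.
- Each leader stores two packed arrays describing its set, with unused entries zero:
  - $D[\mathrm{pos}(v)]=\delta(v)$ for each non-leader $v$;
  - $M[\mathrm{pos}(v)]=\sum_u2^{\mathrm{pos}(u)}$ for each $v$, where $u$ ranges over the ancestors of $v$ in the forest.

Thus $D$ describes the union-find tree, and $M$ describes the actual tree.

**Find.** Summing $\delta$ modulo $b$ gives the position of every node on a find path. When $\mathrm{up}(v)$ is changed to a leader $r$, both positions are therefore known. We recompute $\delta(v)$, write it into $D$, and insert $v$ into $\mathrm{down}_r$. This is $O(1)$ extra work per pointer change.

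**Link.** Perform finds on $x$ and $y$. Let their trees $X$ and $Y$ have sizes $s$ and $t$, so $s+t\le b$. Add $s$ to $\delta$ at the leader of $Y$, which shifts all positions in $Y$ by $s$. Set

$$D=D_X+2^{bs}D_Y,\qquad M=M_X+2^{bs}\Bigl(2^sM_Y+M_X[\mathrm{pos}(x)]\cdot\frac{2^{bt}-1}{2^b-1}\Bigr).$$

The expression in parentheses shifts each of the $t$ masks of $Y$ by $s$ and adds the ancestors of $x$ to it. Now unite the two sets, store $D$ and $M$ at the surviving leader, and treat the one new pointer as above.

**Select.** Given a leader $r$ and a position $i$, we retrieve the node at position $i$ as follows.

1. Put $i_0=i$. Compute $i_{j+1}=(i_j-D[i_j])\bmod b$ until reaching $i_k=\mathrm{pos}(r)$. These are the positions along the find path of the wanted node.
2. Put $v_k=r$. For $j=k-1,\dots,0$, put $v_j=\mathrm{down}_{v_{j+1}}[D[i_j]]$. By induction $v_j$ is the node at position $i_j$.
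3. Perform a find on $v_0$, and return $v_0$.

Steps 1 and 2 take $O(k+1)$ time, and the find in step 3 visits $k+1$ nodes. So a select costs a constant times its find.

**Fork.** Perform finds on $x$ and $y$, and let $R=M[\mathrm{pos}(x)]$ and $S=M[\mathrm{pos}(y)]$. Since ancestors precede descendants, the positions of the three entries of the fork are

- the highest set bit of $R\wedge S$,
- the lowest set bit of $R\wedge\neg S$,
- the lowest set bit of $S\wedge\neg R$.

A zero word means $\bot$. At most three selects finish the query.

**Dictionaries.** Each dictionary is an unsorted array of nodes, grown by doubling, together with a packed array mapping keys to slots. Lookup takes constant time and insertion takes amortized constant time.

Position differences never change, so each key of $\mathrm{down}_u$ belongs to only one node. That node is inserted only once, when its pointer becomes $u$. Hence there are at most $b$ slots, and obsolete entries are harmless.

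To keep the space linear, we clean up whenever the number of pointer changes since the last cleanup exceeds the current number of nodes. A cleanup discards all dictionaries and rebuilds them from $\mathrm{up}$ and $\delta$, reusing the memory. It takes linear time, which is $O(1)$ per pointer change. ∎

## 4. Arbitrary trees at polylogarithmic cost per node

**Lemma 3.** *On a forest with $N\le 2^w$ nodes, fork can be answered in constant time, with $O(Nw^3)$ total time and space for all makes and links.*

*Proof.* For each tree keep a preorder in a binary search tree, with one forest node at each search-tree node. We require that the search subtree of a child have at most $2/3$ as many nodes as that of its parent. The height is then $O(w)$.

Each node $v$ stores its forest neighbours and its depth in the forest. Depths are kept only up to an additive constant common to the tree. The node also stores a *table* consisting of

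- the left/right bit string of its search path, which fits in $O(1)$ words;
- an array of the values $\mathrm{fork}(v,z)$ for all search-tree ancestors $z$ of $v$, indexed by the search-tree depth of $z$.

**Fork.** The length of the longest common prefix of the strings of $x$ and $y$ is the search-tree depth of their lowest common search-tree ancestor $z$. This node lies between $x$ and $y$ in the preorder. Read $\mathrm{fork}(x,z)$ and $\mathrm{fork}(y,z)$ from the tables and apply Lemma 1(c), using forest depths to choose the case.

**Adding one node.** Suppose a tree gains a new leaf or a new root $u$. A new leaf goes immediately after its parent in the preorder, and a new root goes first. Insert $u$ there as a leaf of the search tree. No existing table changes. The forest depth of $u$ follows from that of its only neighbour. By Lemma 1(b), the table of $u$ can be filled using $O(w)$ queries from that neighbour.

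If balance is now violated, rebuild the search subtree of the highest violating node into perfect balance. Compute the new tables of its nodes by querying the old tables, and only then replace the old ones. For a subtree of $k$ nodes this takes $O(kw)$ time.

When the violating node was inserted or last took part in a rebuilding, its two search subtrees differed in size by at most 1. They now differ by more than $k/3+1$. So more than $k/3$ insertions have passed through it since then, and we charge $O(w)$ to each. An insertion passes through $O(w)$ nodes, so its amortized cost is $O(w^2)$.

**Link.** Read the sizes of the two trees at the roots of their search trees. Traverse the smaller tree, ignoring edge directions and starting from its endpoint of the new edge. Add its nodes in this order to the structure of the larger tree. Each has exactly one neighbour among the nodes already present, so it is a new leaf or a new root.

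A node is moved only when the size of its tree at least doubles, hence at most $w$ times. The total update time is thus $O(Nw^3)$, which also bounds the space. ∎

## 5. Contraction

**Lemma 4.** *The operations on an $n$-node forest $F$ can be implemented with $O(n)$ extra space, one structure of Lemma 2 on the same nodes, and make, link and fork operations on a forest $F'$ with at most $4n/b$ nodes. A make on $F$ costs $O(1)$ time. A link or fork on $F$ costs $O(1)$ time, plus $O(1)$ operations and finds in the structure of Lemma 2, plus $O(1)$ operations on $F'$.*

*Proof.* Partition $F$ into connected *pieces*. A *boundary edge* joins two different pieces. Call a piece *open* if it has at most $b/2$ nodes and at most one boundary edge, and *closed* otherwise. A new node is a piece by itself. There is one update rule:

> If the new edge of a link joins two open pieces, merge them. Otherwise it becomes a boundary edge.

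By induction, pieces have at most $b$ nodes, a closed piece stays closed and keeps its node set, and **no two open pieces are adjacent**.

The pieces are the trees of the structure of Lemma 2, so a find identifies the piece of a node. Let $G$ be the rooted forest obtained from $F$ by contracting every piece. Let $F'$ be the subforest of $G$ induced by the closed pieces.

Each node records its parent in $F$. The leader of each piece records the piece's top node. For an open piece it also records the boundary edge, if any. For a closed piece it records the corresponding node of $F'$, which points back to it.

**Link.** If the new edge joins two closed pieces, perform the corresponding link in $F'$. Otherwise at most one piece becomes closed. It has at most two boundary edges, and they lead to closed pieces. Make a node for it in $F'$ and add those edges by links. All these links are legal, because $F'$ is a subforest of the rooted forest $G$.

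**Fork.** Let $x$ and $y$ lie in pieces $P$ and $Q$. If $P=Q$, use Lemma 2.

Otherwise we first compute $(H,P',Q')=\mathrm{fork}(P,Q)$ in $G$. In the tree of $G$ containing $P$ and $Q$, every open piece has exactly one neighbour, and that neighbour is closed. Deleting the open pieces therefore leaves a single tree of $F'$. Applying Lemma 1(b) to $P$ if it is open, and then to $Q$ if it is open, reduces the computation to one query in $F'$.

If $P'=\bot$, then $x$ lies in $H$. If not, the top node $c$ of $P'$ is an ancestor of $x$ but not of $y$, and $\mathrm{parent}(c)$ lies in $H$. Lemma 1(a) then lets us replace $x$ by $\mathrm{parent}(c)$. Treat $y$ in the same way. What remains is one query inside the piece $H$, which Lemma 2 answers.

**Size of $F'$.** Call a piece *big* if it has more than $b/2$ nodes. Big pieces are disjoint and permanent, so there are at most $2n/b$ of them.

Suppose a link closes a piece that is not big. That piece has two boundary edges. Either one came from each of two merged pieces, or one is old and the other is the new edge. In both cases, each of the two linked trees already contained a closed piece. So this link decreases by one the number of trees containing a closed piece.

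That number starts at zero and increases, by one, only when a big piece is formed. Hence at most $2n/b$ closed pieces are not big, and $F'$ has at most $4n/b$ nodes. ∎

## 6. Proof of the theorem

One ordinary union-find structure tests whether the two arguments of an nca query lie in the same tree. If they do, the answer is the first entry of their fork.

To compute forks, apply Lemma 4 six times. This gives forests $F_0=F,F_1,\dots,F_6$ with $F_{i+1}=F_i'$. Each has at most $n$ nodes and undergoes $O(m)$ links and forks. The last has

$$N\le(4/b)^6\,n=O(n/w^3)$$

nodes, so Lemma 3 handles it in $O(m+n)$ time and $O(n)$ space.

All other work is $O(m+n)$ plus a constant times the cost of seven union-find structures, each with at most $n$ elements and $O(m)$ finds. By the Fact, the total time is $O(m\alpha(m,n)+n)$. The space is $O(n)$. The only parameter, $b$, depends on the word size alone. ∎

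The same algorithm gives Gabow's linear bound for trees that grow by new leaves and new roots [G, Theorem 4.1], the setting that arises in weighted matching.

**Corollary.** *If in every link at least one of the two trees is a single node, the algorithm takes $O(m+n)$ time.*

*Proof.* A one-node tree is an open piece with no boundary edge. So in Lemma 4 every merge involves a one-node piece, and a piece has at most one boundary edge when it closes. The links of $F'$ therefore satisfy the hypothesis too. At every level, all union-find trees are then stars, so each find takes constant time and changes no pointer. ∎

The theorem also holds for an arbitrary initial forest on $n$ nodes. Build that forest top-down in $O(n)$ time, using the corollary. The finds made during this construction change no pointer, so they can be omitted when applying the Fact.

## Appendix. Proof of the union-find bound

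This is the standard argument, going back to [T75]. Let $k=\alpha(m,n)$ and $d=4\lceil m/n\rceil$, and put $A_{-1}(j)=j+1$. By induction each $A_i$ is increasing, and $A_i(j)\ge2^j$ for $i\ge1$. Also $A_{i+1}(j)\le A_i^{(j)}(j)$ for $i\ge-1$.

Let the *rank* of $v$ be $\lfloor\log_2 s\rfloor$, where $s$ is the size of the largest set that $v$ ever leads. By union by size, ranks strictly increase along pointers, and the sets defining two equal ranks are disjoint. So at most $n/2^j$ nodes have rank $j$. Put $r(v)=d+\mathrm{rank}(v)$. The value $r(\mathrm{up}(v))$ never decreases.

The *level* of a non-leader $v$ is the largest $i\in\{-1,\dots,k\}$ with $r(\mathrm{up}(v))\ge A_i(r(v))$. It never decreases. It is less than $k$, because

$$A_k(r(v))\ge A_k(d)\ge (n+2^d)/2>\lfloor\log_2n\rfloor+d\ge r(\mathrm{up}(v)).$$

On a find path, charge the find for the leader, for the nodes of rank less than $k$, and for the last node of each level. These charges total $O(km)$.

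Charge every other node $v$ on the path to itself. If $v$ has level $i$, some later node $u$ on the path also has level $i$. The leader, which becomes the new $\mathrm{up}(v)$, then has $r$-value at least

$$r(\mathrm{up}(u))\ge A_i(r(u))\ge A_i(r(\mathrm{up}(v))).$$

After $r(v)$ charges at level $i$, we therefore have $r(\mathrm{up}(v))\ge A_i^{(r(v))}(r(v))\ge A_{i+1}(r(v))$, and the level of $v$ has risen. So $v$ is charged at most $(k+1)r(v)$ times. These charges total at most

$$\sum_{j\ge k}\frac n{2^j}(k+1)(d+j)=O(dn)=O(m+n).$$

The unions take $O(n)$ time. ∎
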